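\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,lmodern,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Cl}{\mathscr{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\li}{li}

\title{Chebyshev's bias for the largest prime factor\\ and the Riemann Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P(n)$ be the largest prime factor of $n$. A problem of Sinha and Bailleul \cite[Problem 18]{list} asks whether the integers with $P(n)\equiv3\bmod4$ stay ahead of those with $P(n)\equiv1\bmod4$, and asks for an asymptotic formula for the lead. We prove that they stay ahead from some point on if and only if $L(s,\chi_{-4})$ satisfies the Riemann Hypothesis. In that case the lead at $x$ is asymptotic to $\frac12\sum_{n\le x}P(n)^{-1/2}$. We also obtain the corresponding formula for every Dirichlet character. No linear independence of zeros is assumed.
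\end{abstract}

\section{Introduction}
Residue classes that receive the same share of a sequence in the limit may still be treated unequally along the way. The oldest example is Chebyshev's observation that primes congruent to $3$ modulo $4$ tend to outnumber those congruent to $1$. The lead in that race is not permanent, since Littlewood showed that it changes hands infinitely often. Rubinstein and Sarnak \cite{rs} proved that the class $3$ leads on a set of logarithmic density $0.9959\ldots$, assuming the Riemann Hypothesis (RH) for $L(s,\chi_{-4})$ and the linear independence of its positive ordinates. Chebyshev's own assertion concerned a smoothed count:
$$
\sum_p\chi_{-4}(p)e^{-p/x}\longrightarrow-\infty\qquad(x\to\infty).
$$
By work of Hardy and Littlewood \cite{hl} and Landau \cite{landau}, this is equivalent to RH for $L(s,\chi_{-4})$.

One can also sort all the integers by the class of their largest prime factor $P(n)$. For a nonprincipal Dirichlet character $\chi$, put
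$$
S(x,\chi):=\sum_{2\le n\le x}\chi(P(n)),\qquad
B(x):=\sum_{2\le n\le x}\frac1{\sqrt{P(n)}}.
$$
Alladi \cite{alladi} proved that $P(n)$ is equidistributed among the reduced classes to any modulus; see also Banks, Harman, and Shparlinski \cite{bhs}. Such results bound $|S(x,\chi)|$ but do not determine its sign. Numerical evidence suggests that $S(x,\chi_{-4})$ stays negative. Sinha raised the question of whether this is so. Bailleul included it, with a request for an asymptotic formula, in the problem list of Hamieh, Kadiri, Martin, and Ng \cite[Problem 18]{list}.

Our first goal is the asymptotic formula (see Theorem \ref{Asymp}). Assuming RH for the single function $L(s,\chi_{-4})$, we show that
$$
S(x,\chi_{-4})\sim-\tfrac12B(x),\qquad
B(x)=x\exp\bigl(-(1+o(1))\sqrt{\log x\log\log x}\bigr).
$$
Thus the bias eventually becomes permanent, although the count is sharp and unweighted. The method applies to every character (see also Corollary \ref{Race}). Our evaluation of $B(x)$ follows the treatment of $\sum1/P(n)$ by Erd\H{o}s, Ivi\'c, and Pomerance \cite{eip}.

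Our second goal is to show that the hypothesis is necessary (see Theorem \ref{Converse}). If $L(s,\chi_{-4})$ has a nontrivial zero off the critical line, then $S(x,\chi_{-4})$ changes sign infinitely often. Landau's oscillation theorem does not apply in its usual form, because $B(x)=x^{1-o(1)}$ and so there is no power of $x$ to detect. We use his positivity argument to control the growth of all the derivatives of the generating series on the line $\re s=1$. We then show that the Mellin transform of the Dickman function is too large in complex directions to conceal a zero. This part uses the recent zero-free half-plane for Dirichlet $L$-functions from the preprint \cite{oai}.

Together these results show that the eventual form of the conjectured inequality is equivalent to RH for $L(s,\chi_{-4})$ (see Theorem \ref{Equiv}). We do not prove the inequality unconditionally. Nor do we compute the point beyond which it holds, so the initial range of $x$ is not treated. A proof of RH for Dirichlet $L$-functions has been announced \cite{alpoge}; we have not examined it and do not use it.

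Section \ref{Sec1} collects what we need about the Dickman function. Section \ref{Sec2} relates prime sums to zeros, both when RH holds and when it fails. Section \ref{Sec3} contains the proofs of the main theorems. A comparison of Euler products is carried out in Appendix \ref{App}.

\paragraph{Notation and terminology.}
The letters $p$ and $\ell$ denote primes, and $s=\sigma+i\tau$. Throughout, $\chi$ is a fixed nonprincipal character, on which implied constants may depend. Zeros of $L(s,\chi)$ are written $\rho=\beta+i\gamma$ and are counted with multiplicity. The functions $\pi(y,\chi)$, $\vartheta(y,\chi)$, and $\psi(y,\chi)$ are the usual twisted prime-counting functions. We write $\Psi(x,y)$ for the number of $n\le x$ having no prime factor greater than $y$, and $\varrho$ for the Dickman function. The letter $C$ denotes a constant whose value may change from line to line.

\section{Preliminary results}\label{Sec1}
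We first recall some facts about smooth numbers. We then prove the lower bound for a Mellin transform on which the converse theorem rests.

\subsection{Smooth numbers}
The following facts can be found in \cite[Chapter III.5]{ten}. The function $\varrho$ is nonincreasing and satisfies $u\varrho'(u)=-\varrho(u-1)$ for $u>1$. As $u\to\infty$,
\begin{equation}\label{dickman}
\log\varrho(u)\sim-u\log u,\qquad\frac{\varrho(u-1)}{\varrho(u)}\sim u\log u.
\end{equation}
Its Laplace transform $\widehat\varrho(r)=\int_0^\infty\varrho(u)e^{-ru}\dd u$ is entire, and
\begin{equation}\label{laplace}
\widehat\varrho(r)=\widehat\varrho(0)\exp\left(\int_0^{-r}\frac{e^t-1}t\dd t\right),\qquad
r\widehat\varrho(r)=e^{-E_1(r)},
\end{equation}
where $E_1(r)=\int_r^\infty e^{-t}\dd t/t$. We have $E_1(r)\ll e^{-\re r}/|r|$ for $|r|\ge1$ and $|\arg r|<\pi$. Hence, for $X\ge0$,
\begin{equation}\label{laplacebound}
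|r\widehat\varrho(r)|\le\exp(Ce^X)\qquad(\re r\ge-X).
\end{equation}

\begin{thm}[{Hildebrand \cite[Theorems 1 and 3]{hild}}]\label{Hild}
Let $u=\log X/\log y$. Uniformly for $y\ge2$, $1\le u\le\exp\sqrt{\log y}$, and $Xy^{-5/12}\le Z\le X$, each of the quantities
$$
\frac{\Psi(X,y)}X\qquad\text{and}\qquad\frac{\Psi(X+Z,y)-\Psi(X,y)}Z
$$
is equal to $\varrho(u)\bigl(1+O(\log(u+1)/\log y)\bigr)$.
\end{thm}

For shorter intervals a crude bound will be enough. If $X\ge Z\ge1$, every $y$-smooth integer exceeding $X$ has a divisor in $(Z/y,Z]$. Therefore
\begin{equation}\label{crude}
\Psi(X+Z,y)-\Psi(X,y)\le2Z\sum_{\substack{Z/y<d\le Z\\ d\ y\text{-smooth}}}\frac1d.
\end{equation}

\subsection{The Mellin transform of the Dickman function}
Let $\omega(u)=\varrho(u-1)$ for $u\ge1$ and $\omega(u)=0$ for $u<1$. Define the entire function
$$
\Phi(s):=\int_1^\infty\omega(u)u^{s-1}\dd u.
$$
By \eqref{dickman}, at $u=t\sigma/\log\sigma$ we have
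$$
\omega(u)u^{\sigma-1}=(\sigma/\log\sigma)^\sigma\exp\bigl(\sigma(\log t-t+o(1))\bigr),
$$
uniformly for $t$ in compact subsets of $(0,\infty)$. Small and large values of $t$ contribute less than $t=1$. It follows that
\begin{equation}\label{Phireal}
\Phi(\sigma)=\Gamma(\sigma)(\log\sigma)^{-\sigma}e^{o(\sigma)}\qquad(\sigma\to\infty).
\end{equation}
We shall use Stirling's formula in the form
\begin{equation}\label{stirling}
|\Gamma(s)|\asymp\Gamma(\sigma)(\cos\theta)^{-\sigma}e^{-\theta\tau}\qquad(\theta=\arg s,\ \sigma\ge1/2),
\end{equation}
which is uniform for $\theta$ in compact subsets of $(-\pi/2,\pi/2)$. It shows that $|\Gamma(s)|/\Gamma(\sigma)$ decays exponentially along every nonreal ray. The function $\Phi$ behaves differently.

\begin{pro}\label{NoDecay}
Let $0<\theta<\pi/2$ and $c>0$. Then $e^{c\sigma}|\Phi(s)|/\Phi(\sigma)$ is unbounded on the ray $\arg s=\theta$.
\end{pro}
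\begin{proof}
Suppose that it is bounded. By conjugation it is also bounded on $\arg s=-\theta$. Let $w$ be large with $\arg w=\theta$, and put $\xi=\re w=|w|\cos\theta$. We use Lindel\"of's representation of a power series by a contour integral \cite{lindelof}. Expanding $e^{wu}$ gives
\begin{equation}\label{contour}
we^w\widehat\varrho(-w)=\sum_{j\ge1}\frac{\Phi(j)}{\Gamma(j)}w^j
=\int_{\partial\Sigma}\frac{\Phi(s)w^s}{\Gamma(s)}\,\frac{\mathrm{d}s}{e^{2\pi is}-1},
\end{equation}
where $\Sigma=\{s:\sigma\ge1/2,\ |\arg s|\le\theta\}$. To justify the last equality, close the contour along lines $\sigma\in\frac12+\mathbb Z$. For fixed $w$, the integrand there is $O((C_w/\log\sigma)^\sigma)$, by $|\Phi(s)|\le\Phi(\sigma)$, \eqref{Phireal}, and \eqref{stirling}.

The vertical part of $\partial\Sigma$ contributes $O(|w|^{1/2})$. On the upper ray we have $|w^s|=|w|^\sigma e^{-\theta\tau}$ and $|e^{2\pi is}-1|\gg1$. By \eqref{stirling}, the integrand is therefore $O(|\Phi(s)|\xi^\sigma/\Gamma(\sigma))$. On the lower ray this bound is multiplied by $e^{(2\theta-2\pi)|\tau|}\le1$. Put $\alpha=e^{-c/2}$ and choose $\alpha<\alpha'<1$. Our assumption and \eqref{Phireal} bound the contribution of the rays by
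$$
C\int_{1/2}^\infty\left(\frac{\alpha\xi}{\log(\sigma+3)}\right)^\sigma\dd\sigma
\le\exp\bigl(Ce^{\alpha'\xi}\log\xi\bigr).
$$
Indeed, the integrand is at most $\xi^\sigma$ throughout, and it is at most $(\alpha/\alpha')^\sigma$ for $\sigma\ge e^{\alpha'\xi}$.

On the other hand, $\int_0^w(e^t-1)\dd t/t\sim e^w/w$ as $w\to\infty$ on the ray. The number $e^w/w$ is positive for an unbounded sequence of such $w$. For these, \eqref{laplace} shows that the left side of \eqref{contour} has modulus at least $\exp(e^\xi/(2|w|))$. Since $\alpha'<1$, this is a contradiction.
\end{proof}

\subsection{A class of holomorphic functions}
For $j\ge0$, put
$$
N_j:=\frac{(j!)^2}{(\log(j+2))^j}.
$$
Given $b>0$, let $\Cl_b$ be the space of holomorphic functions $f$ on $\re z>0$ for which there is a constant $C$ such that
$$
|f^{(j)}(z)|\le C(1+|z|)^Cb^{-j}N_j\qquad(j\ge0,\ \re z>0).
$$
A function is called a \emph{multiplier} if it is holomorphic and of at most polynomial growth on $\re z\ge-1/32$.

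\begin{lem}\label{Leibniz}
Let $h$ be a multiplier with $h(z)\ll(1+|z|)^A$, where $A\in\mathbb R$. Let $\re z\ge0$, and let $f_0,f_1,\dots$ be numbers with $|f_j|\le b^{-j}N_j$. Then
$$
\sum_{i=0}^j\binom ji|h^{(i)}(z)f_{j-i}|\ll_{b,h}(1+|z|)^Ab^{-j}N_j.
$$
In particular, $h\Cl_b\subseteq\Cl_b$.
\end{lem}
\begin{proof}
Cauchy's estimate gives $h^{(i)}(z)\ll(1+|z|)^A32^ii!$. The numbers $n_j=N_j/j!$ satisfy $n_j/n_{j-1}\to\infty$. Hence $\sum_{i\le j}(32b)^in_{j-i}\ll_bn_j$, which proves the bound.
\end{proof}

\section{Analytic framework}\label{Sec2}
This section records the information about primes that is used in Section \ref{Sec3}. Let $m_\chi$ be the order of vanishing of $L(s,\chi)$ at $1/2$. Set
\begin{equation}\label{kappa}
\kappa_\chi:=\begin{cases}m_\chi+\frac12&\text{if $\chi$ is real},\\ m_\chi&\text{otherwise}.\end{cases}
\end{equation}

\subsection{Prime sums under the Riemann Hypothesis}
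For $T\ge2$, define
$$
R(y):=\sum_{p\le y}\left(\chi(p)+\frac{\kappa_\chi}{\sqrt p}\right),\qquad
F_T(v):=-\sum_{0<|\gamma|\le T}\frac{e^{i\gamma v}}{\frac12+i\gamma},
$$
where the second sum is over nontrivial zeros. The next lemma is standard; compare \cite[\S2]{rs}.

\begin{lem}\label{Explicit}
Assume RH for $L(s,\chi)$. Then $R(y)\ll\sqrt y\log y$, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item For $2\le y\le U$, we have
$R(y)=\dfrac{\sqrt y}{\log y}\left(F_U(\log y)+O\left(\dfrac1{\log y}\right)\right)$.
\item We have $F_T\ll(\log T)^2$ and $F_T'\ll T\log T$. Moreover, $F_T$ has a primitive that is bounded independently of $T$.
\item Uniformly for real $w$ and $2\le T\le U$, we have
$$
\int_w^{w+1}|F_U-F_T|\dd v\ll T^{-1/3},\qquad\int_w^{w+1}|F_T|\dd v\ll1.
$$
\end{enumerate}
\end{lem}
\begin{proof}
The explicit formula \cite[Chapter 19]{dav} gives
$$
\psi(y,\chi)=\sqrt y\,\bigl(F_U(\log y)-2m_\chi\bigr)+O((\log y)^2).
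$$
Removing the prime powers, we obtain
$$
\vartheta(y,\chi)=\sqrt y\,\bigl(F_U(\log y)-2\kappa_\chi+O(1/\log y)\bigr).
$$
The integrated explicit formula gives $\int_2^y\vartheta(t,\chi)\dd t\ll y^{3/2}$. Partial summation then yields $\pi(y,\chi)=\vartheta(y,\chi)/\log y+O(\sqrt y/(\log y)^2)$. Assertion (i) follows, because $\sum_{p\le y}p^{-1/2}=2\sqrt y/\log y+O(\sqrt y/(\log y)^2)$.

There are $O(\log(|t|+2))$ zeros with $|\gamma-t|\le1$. This proves (ii), and the bound for $R$ follows on taking $U=y$. It also gives
$$
\int_w^{w+1}|F_U-F_T|^2\dd v\ll\sum_{|\gamma|,|\gamma'|>T}\frac1{|\gamma\gamma'|(1+|\gamma-\gamma'|)}\ll\frac{(\log T)^3}T.
$$
This proves the first bound in (iii). The second follows by comparing $F_T$ with $F_2$.
\end{proof}

\subsection{Prime sums when the Riemann Hypothesis fails}
The following theorem is our only input that is not classical. It is not used in the proof of Theorem \ref{Asymp}.

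\begin{thm}[OpenAI \cite{oai}]\label{QRH}
No Dirichlet $L$-function, including $\zeta(s)$, vanishes in the half-plane $\re s>7/8$.
\end{thm}

By the explicit formula, it implies that
\begin{equation}\label{pnt}
\pi(y)-\li(y)\ll y^{9/10},\qquad\pi(y,\chi)\ll y^{9/10}.
\end{equation}
The Borel--Carath\'eodory theorem, applied to $\log\zeta$, shows that $z\zeta(1+z)$ and its reciprocal are both multipliers.

Let $\Theta$ be the supremum of the real parts of the zeros of $L(s,\chi)$.

\begin{lem}\label{Short}
If $\Theta>1/2$, there is $c>0$ such that
$$
\pi(y+h,\chi)-\pi(y,\chi)\ll y^{\Theta-c}\qquad(y\ge2,\ 0\le h\le y^{39/40}).
$$
\end{lem}
\begin{proof}
The explicit formula gives
$$
\vartheta(y+h,\chi)-\vartheta(y,\chi)\ll\sqrt y+\sum_{|\gamma|\le y}y^\beta\min\left(\frac hy,\frac1{|\rho|}\right).
$$
Fix $1/2<\sigma_0<\Theta$. The zeros with $\beta\le\sigma_0$ contribute $O(y^{\sigma_0}(\log y)^2)$. By the zero-density estimate \cite[Theorem 12.1]{mont}, there is $c_0>0$ such that only $O(T^{1-2c_0})$ zeros have $\beta>\sigma_0$ and $|\gamma|\le T$. These zeros contribute at most
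$$
y^\Theta(h/y)^{c_0}\sum_{\beta>\sigma_0}|\rho|^{c_0-1}\ll y^{\Theta-c_0/40}.
$$
Partial summation completes the proof.
\end{proof}

By \eqref{pnt}, the series
$$
Z(s):=\sum_p\frac{\chi(p)(\log p)^s}p
$$
converges for every $s$. Its growth along rays detects zeros off the critical line.

\begin{pro}\label{Zlarge}
Let $\chi$ be real, and suppose that $1-\Theta<b<1/2$. Then there exist $0<\theta<\pi/2$ and $0<b_1<b$ such that $|Z(s)|\ge\Gamma(\sigma)b_1^{-\sigma}$ for all large $s$ with $\arg s=\theta$.
\end{pro}
\begin{proof}
In this proof, $\rho$ runs over all zeros of $L(s,\chi)$, including the trivial ones. Since $L(s,\chi)$ is entire of order one, its Hadamard product gives
$$
\sum_n\frac{\Lambda(n)\chi(n)(\log n)^{k-1}}{n^{1+w}}=-\Gamma(k)\sum_\rho(1+w-\rho)^{-k}
$$
for $w>0$ and integers $k\ge2$. Let $2\le\sigma<k$. Put $w=w_0+t$ with $w_0>0$, multiply by $t^{k-s-1}/\Gamma(k-s)$, and integrate over $t>0$. Everything converges absolutely. Letting $w_0\to0$, as we may by \eqref{pnt}, we obtain
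$$
\sum_n\frac{\Lambda(n)\chi(n)(\log n)^{s-1}}n=-\Gamma(s)\sum_\rho(1-\rho)^{-s}.
$$
Identities of this kind are well known; see \cite{voros}. Since $(\log n)^{\sigma-1}\le\Gamma(\sigma)b^{1-\sigma}n^b$ and $b<1/2$, removing the higher prime powers gives
\begin{equation}\label{superzeta}
Z(s)=-\Gamma(s)\sum_\rho(1-\rho)^{-s}+O(\Gamma(\sigma)b^{-\sigma}).
\end{equation}

On the ray $\arg s=\theta$ we have $|(1-\rho)^{-s}|=\exp(\sigma e_\rho(\theta))$, where
$$
e_\rho(\theta)=\arg(1-\rho)\tan\theta-\log|1-\rho|.
$$
For $\theta$ outside a countable set, distinct zeros give distinct values of $e_\rho(\theta)$. These values tend to $-\infty$ as $|\rho|\to\infty$. By dominated convergence, the sum in \eqref{superzeta} is then asymptotic to the contribution of the zero with the largest value. For any fixed zero $\rho_0$, it follows from \eqref{stirling} that
\begin{equation}\label{dominant}
\Bigl|\Gamma(s)\sum_\rho(1-\rho)^{-s}\Bigr|\gg\Gamma(\sigma)\exp\bigl(\sigma(e_{\rho_0}(\theta)-\log\cos\theta-\theta\tan\theta)\bigr)
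\end{equation}
for all large $s$ on the ray.

Choose $\rho_0$ with $1-\beta_0<b$. As $\chi$ is real, we may assume that $\theta_0=\arg(1-\rho_0)$ lies in $[0,\pi/2)$. At $\theta=\theta_0$, the coefficient of $\sigma$ in \eqref{dominant} equals $-\log(1-\beta_0)$. Fix $1-\beta_0<b_1<b$, and take an admissible $\theta>0$ so close to $\theta_0$ that this coefficient exceeds $-\log b_1$. The result now follows from \eqref{superzeta}.
\end{proof}

\section{Arithmetic applications}\label{Sec3}
We now prove the asymptotic formula and its converse, and then apply them to the moduli $3$ and $4$.

\subsection{The asymptotic formula}
\begin{thm}\label{Asymp}
Let $\chi$ be a nonprincipal Dirichlet character, and assume RH for $L(s,\chi)$. Then, as $x\to\infty$,
$$
S(x,\chi)=-(\kappa_\chi+o(1))B(x),
$$
where $\kappa_\chi$ is defined in \eqref{kappa}. Moreover, unconditionally,
$$
B(x)\sim x\int_2^x\varrho\left(\frac{\log x}{\log y}-1\right)\frac{\mathrm{d}y}{y^{3/2}\log y}
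=x\,e^{-(1+o(1))\sqrt{\log x\log\log x}}.
$$
\end{thm}
\begin{proof}
Put $\LL=\log x$, $V=\sqrt{\LL\log\LL}$, and $J=[V/10,10V]$. For $v\in J$, write $u=\LL/v$ and set
$$
W(v)=\frac{e^{-v/2}\varrho(u-1)}v,\qquad
\lambda(v)=\frac{\varrho(u-2)}{v\varrho(u-1)},\qquad
I=\int_JW(v)\dd v.
$$
On $J$ we have $u\log u\sim V^2/(2v)$. Hence \eqref{dickman} gives, uniformly,
\begin{equation}\label{weight}
\begin{gathered}
W(v)=\exp\left(-\frac v2-\frac{V^2}{2v}+o(V)\right),\\
\lambda(v)=\frac{V^2}{2v^2}+o(1),\qquad
\frac{W'(v)}{W(v)}=\lambda(v)-\frac12+o(1).
\end{gathered}
\end{equation}
Thus $I=e^{-(1+o(1))V}$, and $W$ varies by a bounded factor on unit intervals. For each fixed $\varepsilon>0$, the range $|v-V|>\varepsilon V$ contributes $o(I)$ to $I$.

We have $B(x)=\sum_pp^{-1/2}\Psi(x/p,p)$. Theorem \ref{Hild} gives
\begin{equation}\label{verysmooth}
\Psi(x,e^{V/10}+1)=xe^{-(5+o(1))V}.
\end{equation}
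The primes $p>e^{10V}$ contribute $O(xe^{-5V})$ trivially. For $\log p\in J$ we apply Theorem \ref{Hild} and the prime number theorem, and obtain $B(x)\sim xI$. The same two ranges are negligible in the integral of the statement. This proves the assertions about $B(x)$.

It remains to show that $S(x,\chi)+\kappa_\chi B(x)=o(xI)$. Abel summation gives
\begin{equation}\label{abel}
S(x,\chi)+\kappa_\chi B(x)=\sum_p\left(\chi(p)+\frac{\kappa_\chi}{\sqrt p}\right)\Psi\left(\frac xp,p\right)=\sum_{n\ge2}R(n)(a_n-b_n),
\end{equation}
where
$$
a_n=\Psi\left(\frac xn,n\right)-\Psi\left(\frac x{n+1},n\right),\qquad
b_n=\mathbf 1_{n+1\text{ prime}}\,\Psi\left(\frac x{(n+1)^2},n+1\right).
$$
Both sequences are nonnegative, and $\sum_{Y\le n<2Y}(a_n+b_n)\ll x/Y$. Since $R(n)\ll\sqrt n\log n$, the terms with $n>e^{10V}$ contribute $O(xVe^{-5V})$. By \eqref{verysmooth}, the terms with $n<e^{V/10}$ contribute $O(xe^{-4V})$. We may therefore restrict \eqref{abel} to $\log n\in J$.

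We need two estimates for $a_n$ and $b_n$ in this range. First, let $v=\log n$. By \eqref{crude}, Theorem \ref{Hild}, and \eqref{dickman},
\begin{equation}\label{pointwise}
a_n+b_n\ll\frac x{n^2}\,v\varrho(u-4)\ll\LL^3\frac x{n^2}\varrho(u-1).
\end{equation}
Next, divide $J$ into intervals $[v,v+\eta)$ of equal length $\eta\asymp\LL^{-20}$. On each of them,
\begin{equation}\label{blocks}
\begin{aligned}
\sum_{v\le\log n<v+\eta}a_n&=\eta xe^{-v}\varrho(u-1)\bigl(1+O(\LL^{-1/3})\bigr),\\
\sum_{v\le\log n<v+\eta}b_n&=\lambda(v)\,\eta xe^{-v}\varrho(u-1)\bigl(1+O(\LL^{-1/3})\bigr).
\end{aligned}
\end{equation}
To see this, let $n_1\le n<n_2$ be the range of summation. The first sum lies between the numbers of $n_1$-smooth and of $n_2$-smooth integers in $(x/n_2,x/n_1]$, and Theorem \ref{Hild} evaluates both. The second sum is evaluated by Theorem \ref{Hild} and the prime number theorem with its classical error term.

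Take $T=\LL^{12}$ and $U=e^{11V}$, and put
$$
r_n=\int_n^{n+1}(F_U-F_T)(\log y)\dd y.
$$
The function $R$ is constant on $[n,n+1)$. Averaging Lemma \ref{Explicit}(i) over this interval and using Lemma \ref{Explicit}(ii), we find that
$$
R(n)=\frac{e^{v/2}}v\bigl(F_T(v)+r_n+O(1/V)\bigr)\qquad(v\le\log n<v+\eta).
$$
By \eqref{blocks}, the term $O(1/V)$ contributes $O(xI/V)$ to \eqref{abel}. By \eqref{pointwise} and Lemma \ref{Explicit}(iii), the terms $r_n$ contribute
$$
\ll x\LL^3\sum_{\log n\in J}W(\log n)\frac{|r_n|}n\ll x\LL^3T^{-1/3}I=\frac{xI}\LL.
$$
For the remaining term we use \eqref{blocks} and Lemma \ref{Explicit}(ii). This gives
$$
S(x,\chi)+\kappa_\chi B(x)=\frac x2\int_JF_TW\dd v-x\int_JF_TW\cdot\left(\lambda-\frac12\right)\dd v+o(xI).
$$
We integrate the first integral by parts against the bounded primitive of $F_T$. The result is $O(e^{-4V}+\int_J|W'|\dd v)$. We bound the second integral on unit intervals by Lemma \ref{Explicit}(iii). By \eqref{weight}, the functions $W'/W$ and $\lambda-1/2$ are bounded on $J$, and they are $O(\varepsilon)+o(1)$ for $|v-V|\le\varepsilon V$. Hence both integrals are $o(I)$.
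\end{proof}

Let $N(x;q,a)$ be the number of $2\le n\le x$ with $P(n)\equiv a\bmod q$. Let $\nu(a)$ be the number of square roots of $a$ modulo $q$.

\begin{cor}\label{Race}
Fix $q\ge3$, and assume RH for $L(s,\chi)$ for all nonprincipal $\chi$ modulo $q$. If $(a,q)=1$, then
$$
\varphi(q)N(x;q,a)=x-\Biggl(\frac{\nu(a)-1}2+\sum_{\chi\ne\chi_0}m_\chi\overline{\chi(a)}+o(1)\Biggr)B(x).
$$
In particular, if none of these $L$-functions vanishes at $1/2$, then every quadratic nonresidue is ahead of every quadratic residue for all large $x$.
\end{cor}
\begin{proof}
Apply orthogonality of characters and Theorem \ref{Asymp}. The principal character contributes $x+O((\log x)^q)$, and the sum of $\chi(a)$ over the real characters equals $\nu(a)$.
\end{proof}

\subsection{The converse theorem}
For $\re z>0$, consider the generating series
\begin{equation}\label{Gdef}
G(z):=\sum_{n\ge2}\frac{\chi(P(n))}{n^{1+z}}=(1+z)\int_0^\infty S(e^t,\chi)e^{-t}e^{-zt}\dd t.
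\end{equation}
We compare it with a model in which smooth numbers are replaced by the Dickman function:
\begin{equation}\label{Hdef}
\begin{gathered}
M(t):=\sum_p\frac{\chi(p)}p\,\omega\left(\frac t{\log p}\right),\\
H(z):=\int_0^\infty M(t)e^{-zt}\dd t=\sum_p\frac{\chi(p)\log p}{p^{1+z}}\,\widehat\varrho(z\log p).
\end{gathered}
\end{equation}
The following comparison is proved in Appendix \ref{App}.

\begin{pro}\label{Compare}
If $\Theta>1/2$, there exist $\delta>0$ and $D\in\Cl_{1-\Theta+\delta}$ such that
$$
G(z)=z\zeta(1+z)\bigl(H(z)+D(z)\bigr).
$$
\end{pro}

The advantage of the model is that its Mellin transform factors.

\begin{lem}\label{Mellin}
The function $M$ is bounded, vanishes for $t<\log2$, and decays faster than any power of $t$. For $\sigma>0$,
$$
\int_0^\infty M(t)t^{s-1}\dd t=\Phi(s)Z(s).
$$
\end{lem}
\begin{proof}
Put $A(v)=\sum_{\log p>v}\chi(p)/p$. By \eqref{pnt}, we have $A(v)\ll e^{-v/10}$. The Stieltjes measure $\mathrm{d}\omega$, including its atom at $1$, has total mass zero. All moments of its total variation are finite. Therefore
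$$
M(t)=\int\bigl(A(0)-A(t/u)\bigr)\dd\omega(u)=-\int A(t/u)\dd\omega(u),
$$
which gives the bounds for $M$. The formula follows from Fubini's theorem, since $\int_0^\infty A(v)v^{s-1}\dd v=Z(s)/s$ and $\int u^s\dd\omega(u)=-s\Phi(s)$.
\end{proof}

\begin{thm}\label{Converse}
Let $\chi$ be a real nonprincipal character such that $L(s,\chi)\ne0$ for $|s-1|<1/2$. If RH fails for $L(s,\chi)$, then $S(x,\chi)$ takes both positive and negative values for arbitrarily large $x$.
\end{thm}
\begin{proof}
We have $\Theta>1/2$. With $\delta$ as in Proposition \ref{Compare}, fix $b$ satisfying
$$
1-\Theta<b<\min\{1/2,\ 1-\Theta+\delta\}.
$$
Suppose that $S(e^t,\chi)$ does not change sign for $t\ge t_0$. We first prove that $H\in\Cl_b$.

The series $\sum_p\chi(p)p^{-1-w}$ differs from $\log L(1+w,\chi)$ by a series that converges absolutely for $\re w>-1/2$. By hypothesis, it therefore extends holomorphically to $|w|<1/2$. Its $k$th derivative at $0$ is $(-1)^kZ(k)$, so $|Z(k)|\le k!\,(2+o(1))^k$. Lemma \ref{Mellin} and \eqref{Phireal} now give
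$$
|H^{(j)}(0^+)|=\Phi(j+1)|Z(j+1)|\le(2+o(1))^jN_j\ll b^{-j}N_j.
$$
Let $g(z)=G(z)/(1+z)$ and $h(z)=z\zeta(1+z)/(1+z)$. Then $g=h(H+D)$, and Lemma \ref{Leibniz} at the origin yields
$$
\limsup_{z\to0^+}|g^{(j)}(z)|\ll b^{-j}N_j.
$$
By \eqref{Gdef}, the function $g$ is the Laplace transform of $S(e^t,\chi)e^{-t}$. This is bounded by $1$ and has constant sign for $t\ge t_0$. Monotone convergence therefore gives
$$
\int_0^\infty t^j|S(e^t,\chi)|e^{-t}\dd t\ll b^{-j}N_j+t_0^{j+1}\ll b^{-j}N_j.
$$
Hence $g\in\Cl_b$. Since $1/h$ is a multiplier, we conclude that $H=g/h-D\in\Cl_b$.

We next convert this into a bound for the Mellin transform of $M$. Let $k$ be a large fixed integer, and let $M_k$ be the convolution of $M$ with $\mathbf 1_{t\ge0}\,t^{k-1}e^{-t}/(k-1)!$. Its Laplace transform is $H(z)(1+z)^{-k}$. By Lemma \ref{Leibniz}, the $j$th derivative of this transform is $O((1+|z|)^{-2}b^{-j}N_j)$. Inverting along the line $\re z=1/t$, we obtain
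\begin{equation}\label{Mk}
|M_k(t)|\ll t^{-j}b^{-j}N_j\qquad(t>0,\ j\ge0).
\end{equation}
We have $M=(1+\mathrm{d}/\mathrm{d}t)^kM_k$ almost everywhere. The derivatives of $M_k$ of order at most $k$ vanish for $t<\log2$ and decay faster than any power. For large $\sigma$, integration by parts and Lemma \ref{Mellin} thus give
$$
|\Phi(s)Z(s)|=\left|\int_0^\infty M_k(t)\left(1-\frac{\mathrm{d}}{\mathrm{d}t}\right)^kt^{s-1}\dd t\right|
\ll|s|^k\int_{\log2}^\infty|M_k(t)|t^{\sigma-1}\dd t.
$$
Apply \eqref{Mk} with $j=\lceil\sigma\rceil+1$. By \eqref{Phireal}, we have $N_j=\Gamma(\sigma)\Phi(\sigma)e^{o(\sigma)}$. Consequently, on every fixed ray in the right half-plane,
$$
|\Phi(s)Z(s)|\le\Gamma(\sigma)\Phi(\sigma)b^{-\sigma}e^{o(\sigma)}.
$$

Finally, take the ray and the number $b_1<b$ provided by Proposition \ref{Zlarge}. On this ray,
$$
|\Phi(s)|\le\Phi(\sigma)(b_1/b)^\sigma e^{o(\sigma)},
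$$
which contradicts Proposition \ref{NoDecay}.
\end{proof}

\subsection{The problem of Sinha and Bailleul}
For the two smallest moduli, the condition on low zeros can be checked by hand.

\begin{thm}\label{Equiv}
Let $\chi$ be the nonprincipal character modulo $q$, where $q=3$ or $q=4$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The Riemann Hypothesis holds for $L(s,\chi)$.
\item As $x\to\infty$, we have $\displaystyle\sum_{2\le n\le x}\chi(P(n))\sim-\frac12\sum_{2\le n\le x}\frac1{\sqrt{P(n)}}$.
\item For all sufficiently large $x$, we have $\displaystyle\sum_{2\le n\le x}\chi(P(n))<0$.
\end{enumerate}
\end{thm}
\begin{proof}
If $|s-1|\le1/2$, then $\sigma\ge1/2$ and $|s|/\sigma\le2/\sqrt3$. Hence
$$
|L(s,\chi)-1|=\Biggl|\sum_{k\ge1}s\int_{qk-1}^{qk+1}\frac{\mathrm{d}t}{t^{s+1}}\Biggr|\le\frac{|s|}\sigma2^{-\sigma}\le\sqrt{\frac23}<1.
$$
Thus $L(s,\chi)$ has no zero in this closed disc, and $\kappa_\chi=1/2$. Theorem \ref{Asymp} shows that (i) implies (ii), and (ii) clearly implies (iii). Theorem \ref{Converse} shows that (iii) implies (i).
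\end{proof}

\appendix
\section{Appendix: Comparison with the Dickman model}\label{App}
We prove Proposition \ref{Compare}. Put $a=1-\Theta$, and for $y\ge2$ let
$$
\Pi_y(z):=\prod_{\ell>y}(1-\ell^{-1-z})=\frac1{\zeta(1+z)}\prod_{\ell\le y}(1-\ell^{-1-z})^{-1}.
$$
By Theorem \ref{QRH}, the last expression continues $\Pi_y$ holomorphically to $\re z>-1/8$. Define
$$
\Delta_y(z):=y^{-z}\bigl(\Pi_y(z)-(z\log y)\,\widehat\varrho(z\log y)\bigr),
$$
so that $\Delta_y(0)=0$. Grouping the integers by their largest prime factor gives $G(z)=\zeta(1+z)\sum_p\chi(p)p^{-1-z}\Pi_p(z)$. This is Alladi's duality \cite{alladi} written for Dirichlet series. By \eqref{Hdef}, it follows that
\begin{equation}\label{Edef}
E(z):=\frac{G(z)}{\zeta(1+z)}-zH(z)=\sum_p\frac{\chi(p)}p\Delta_p(z)\qquad(\re z>0).
\end{equation}

\begin{lem}\label{Block}
Let $c$ be as in Lemma \ref{Short}. For $Y\ge2$, $0\le d\le1/32$, and $\re z\ge-d$, we have
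$$
E_Y(z):=\sum_{Y\le p<2Y}\frac{\chi(p)}p\Delta_p(z)\ll Y^{-a-c}(1+|z|)^C\exp(CY^d)\log Y.
$$
\end{lem}
\begin{proof}
Write $K=(1+|z|)^C\exp(CY^d)\log Y$, where $C$ may increase during the proof. Let $Y\le y\le2Y$. We have $\ell^d-1\le y^d\log\ell/\log y$ for $\ell\le y$. Mertens's estimates then give $\sum_{\ell\le y}\ell^{d-1}\le\log\log y+O(y^d)$. Hence $\Pi_y(z)\ll K$. By \eqref{laplacebound}, the same bound holds for $(z\log y)\widehat\varrho(z\log y)$.

As a function of $y$, the product $\Pi_y(z)$ jumps by $\ell^{-1-z}\Pi_\ell(z)$ at each prime $\ell$. By \eqref{laplace}, the $y$-derivative of $(z\log y)\widehat\varrho(z\log y)$ is this function multiplied by $y^{-1-z}/\log y$. Therefore $y\mapsto\Delta_y(z)$ has total variation $O(K)$ on $[Y,2Y]$.

We claim that
\begin{equation}\label{Deltasmall}
\Delta_y(z)\ll KY^{-1/20}.
\end{equation}
For $|z|>Y^{1/20}$ this follows from $\Delta_y(z)\ll K$ on increasing $C$. For smaller $z$, we use $E_1(z\log y)=\int_y^\infty t^{-1-z}\dd t/\log t$, which holds for $\re z>0$. It gives
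$$
\Pi_y(z)=(z\log y)\widehat\varrho(z\log y)\,e^{-Q_y(z)},
$$
where
$$
Q_y(z)=\int_y^\infty t^{-1-z}\dd\bigl(\pi(t)-\li(t)\bigr)+\sum_{\ell>y}\sum_{k\ge2}\frac{\ell^{-k(1+z)}}k.
$$
By \eqref{pnt}, this identity continues to $\re z>-1/10$, and $Q_y(z)\ll(1+|z|)y^{-1/16}$ for $\re z\ge-1/32$. When $|z|\le Y^{1/20}$, the quantity $Q_y(z)$ is therefore bounded, and \eqref{Deltasmall} follows.

Now divide $[Y,2Y)$ into $\lceil Y^{1/40}\rceil$ intervals of equal length. On each one, apply partial summation and Lemma \ref{Short}. Adding the results, we obtain
$$
E_Y(z)\ll Y^{\Theta-c}\left(Y^{1/40}\,\frac{KY^{-1/20}}Y+\frac KY\right)\ll KY^{-a-c},
$$
as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Compare}]
Let $j\ge0$ and $X=(j+2)/\log(j+2)$, so that $X\ge e$. For $\re z\ge0$, apply Cauchy's estimate to $E_Y$ on the circle about $z$ of radius
$$
d=\min\left\{\frac1{32},\ \frac{\log X}{\log Y}\right\}.
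$$
Since $Y^d\le X$, Lemma \ref{Block} gives
$$
E_Y^{(j)}(z)\ll(1+|z|)^Cj!\,e^{CX}\,Y^{-a-c}\log Y\left(32^j+\left(\frac{\log Y}{\log X}\right)^j\right).
$$
We have $(\log Y)^j\le j!\,(a+c/2)^{-j}Y^{a+c/2}$. Moreover, $X=o(j)$ and $\log X\sim\log(j+2)$. Summing over $Y=2,4,8,\dots$, we find that
$$
E^{(j)}(z)\ll(1+|z|)^C(a+c/2)^{-j}N_j\,e^{o(j)}.
$$
The sum over $Y$ and all its derivatives converge locally uniformly on $\re z\ge0$. In particular, $E(0)=0$. Hence
$$
D(z):=\frac{E(z)}z=\int_0^1E'(tz)\dd t,\qquad
D^{(j)}(z)=\int_0^1t^jE^{(j+1)}(tz)\dd t.
$$
Since $N_{j+1}\le(j+1)^2N_j$, it follows that $D\in\Cl_{a+c/4}$. By \eqref{Edef}, the proposition holds with $\delta=c/4$.
\end{proof}

\end{document}
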